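\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Sn{\mathfrak S_n}
\def\Fl{{\rm Fl}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cn}{cn}

\begin{document}
\title[Ring generators for Hessenberg varieties]
{Almost all regular semisimple Hessenberg varieties need ring generators up to the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(h)$ be a connected regular semisimple Hessenberg variety of complex dimension $N\ge 2$. By the hard Lefschetz theorem, its rational cohomology ring is generated in degrees at most $N$. We prove that this bound is asymptotically attained for almost all Hessenberg functions $h$ of size $n$. Moreover, the degrees of the minimal generators, divided by $N$, become dense in $[0,1]$, and at least $(n!)^{1/4-o(1)}$ generators are needed in a single degree close to $N$. For the classical Hessenberg varieties of bandwidth $k\ge2$, we determine the top degree of a generator up to an error independent of $n$. The proofs use a criterion for indecomposability in terms of colorings of the graph of $h$.
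\end{abstract}

\maketitle

\section{Introduction}

A Hessenberg function is a non-decreasing map $h\colon[n]\to[n]=\{1,\dots,n\}$ with $h(i)\ge i$ for all $i$. Fix an $n\times n$ diagonal matrix $S$ with distinct eigenvalues. The regular semisimple Hessenberg variety of $h$ is the subvariety
\[
X(h)=\{V_\bullet\in\Fl(n)\mid SV_i\subset V_{h(i)}\ \text{for all } i\}
\]
of the variety of complete flags in $\C^n$. It is smooth and projective of complex dimension
\[
N=N(h)=\sum_{i=1}^n(h(i)-i),
\]
and it is connected exactly when $h(i)>i$ for all $i<n$ \cite{DPS}. In that case we call $h$ connected. Throughout the paper $h$ is connected and cohomology has rational coefficients.

The symmetric group $\Sn$ acts on $H^*(X(h))$ by the dot action of Tymoczko \cite{Ty}, and much is now known about this representation. Its character is given by a chromatic quasisymmetric function \cite{SW,BC,GP}. Hikita \cite{Hi} proved that it is a permutation representation, and the preprint \cite{OA} proves this degree by degree.

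Less is known about the multiplication. Abe, Horiguchi and Masuda \cite{AHM} presented the ring for $h=(h(1),n,\dots,n)$, and Ayzenberg, Masuda and Sato \cite{AMS} described $H^2(X(h))$ for all $h$. Masuda and Sato \cite{MS} then proved that $H^2(X(h))$ generates the ring if and only if $h$ is a double lollipop. The additional generators detected in \cite{AHM,MS} have degree less than $2n$, although $N$ is of order $n^2$ in those examples. This leaves open which degrees, and how many generators, a general $h$ requires.

To state the answer, we consider the space of indecomposables
\[
Q^d(h)=H^{2d}(X(h))\Big/\sum_{0<i<d}H^{2i}(X(h))\cdot H^{2d-2i}(X(h))\qquad(d\ge1).
\]
It is an $\Sn$-module, and every minimal set of homogeneous ring generators has exactly $\dim Q^d(h)$ elements of degree $2d$. When $N\ge2$, the hard Lefschetz theorem gives $Q^d(h)=0$ for $2d>N$. Our main result says that, for almost all $h$, generators are needed throughout the remaining range.

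\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. The proportion of connected Hessenberg functions $h\colon[n]\to[n]$ with both of the following properties tends to $1$ as $n\to\infty$.
\begin{enumerate}
\item For every $x\in[0,1]$ there is $d$ with $|2d-xN|\le\varepsilon N$ and $Q^d(h)\ne0$.
\item There is $d$ with $(1-\varepsilon)N\le 2d\le N$ and $\dim Q^d(h)\ge (n!)^{1/4-\varepsilon}$.
\end{enumerate}
\end{theorem}

For the banded functions, with which De Mari and Shayman \cite{DS} began the subject, we have a more precise statement.

\begin{theorem}\label{thm:band}
Let $h(i)=\min(i+k,n)$, where $k\ge2$ and $n\ge 2k+4$.
\begin{enumerate}
\item The largest degree of a minimal generator of $H^*(X(h))$ lies between $N-k(3k+5)/2$ and $N$.
\item If $k=\lfloor\sqrt n\rfloor$, then $\dim Q^d(h)\ge(n!)^{1/2-o(1)}$ for some $d$ with $2d=(1-o(1))N$.
\end{enumerate}
\end{theorem}

\begin{remark}
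\begin{enumerate}
\item The lower bounds also apply to generating sets of the integral cohomology ring.
\item The twin of $X(h)$, a manifold of isospectral Hermitian matrices, has the same equivariant cohomology ring as $X(h)$ \cite{AB}. Both ordinary cohomology rings are quotients of this ring by elements of degree two. They therefore have the same indecomposables in degrees at least four, and both theorems hold for the twins.
\item We do not determine $Q^d(h)$ for every $h$, and we do not claim that the exponents $1/4$ and $1/2$ are optimal.
\end{enumerate}
\end{remark}

Both theorems come from Theorem \ref{thm:criterion}, which applies to every $h$. We partition the graph of $h$ into independent sets and join consecutive elements of each set by an arc. An alternating sum over fixed points measures on which arcs a cohomology class depends, and dependence on a given set of arcs forces a lower bound on the degree. For certain pairs of arcs, a product whose factors depend on the two arcs separately has larger degree than a single class depending on both. A long chain of such pairs forces a generator of large degree.

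Section 2 collects the facts on $X(h)$ that we need. Section 3 proves the criterion, and Section 4 applies it to banded functions. Section 5 treats functions for which $h(i)-i$ varies slowly and deduces Theorem \ref{thm:main}.

\section{Regular semisimple Hessenberg varieties}

The graph $G_h$ has vertex set $[n]$ and an edge $\{i,j\}$ whenever $i<j\le h(i)$. It has $N$ edges. Let $R=\Q[t_1,\dots,t_n]$. The diagonal torus acts on $X(h)$, and its fixed points are the permutation flags. By \cite{Ty}, restriction to the fixed points identifies the equivariant cohomology ring with
\begin{equation}\label{eq:GKM}
\mathcal H=\{f\colon\Sn\to R\mid f(w)-f(w(i,j))\in(t_{w(i)}-t_{w(j)})\text{ for all $w$ and all edges }\{i,j\}\}.
\end{equation}
Here $(i,j)$ is a transposition. We grade $\mathcal H$ by polynomial degree, which is half the cohomological degree. Regarding $t_i$ as a constant function, we have
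\[
H^*(X(h))=\mathcal H/(t_1,\dots,t_n).
\]
The dot action is given by $(\rho\cdot f)(w)=\rho(f(\rho^{-1}w))$, where $\rho(t_i)=t_{\rho(i)}$.

We use the following standard classes; see \cite{DPS} and \cite[Section 2]{CHL}.

\begin{lemma}\label{lem:flowup}
For each $w\in\Sn$ there is a homogeneous $f_w\in\mathcal H$ such that $f_w(u)=0$ unless $u\ge w$ in the Bruhat order, and
\[
f_w(w)=\prod_{i<j\le h(i),\ w(i)>w(j)}(t_{w(i)}-t_{w(j)}).
\]
\end{lemma}

\begin{proof}
The intersection of $X(h)$ with the opposite Schubert cell of $w$ is a Bia{\l}ynicki-Birula cell of $X(h)$. Its normal weights at $w$ are, up to sign, the factors above. Its closure is smooth at $w$ and lies in the opposite Schubert variety. We take the equivariant class of this closure, with a suitable sign.
\end{proof}

For an interval $J\subset[n]$, the subgraph of $G_h$ induced on $J$ is the graph of a connected Hessenberg function of size $|J|$. Following \cite{MS}, we call this function a minor of $h$.

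\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $N\ge2$ and $2d>N$, then $Q^d(h)=0$.
\item If $h'$ is a minor of $h$, then $\dim Q^d(h)\ge\dim Q^d(h')$ for all $d$.
\item If the Specht module $S^\lambda$ occurs in $H^*(X(h))$, then the number of rows of $\lambda$ is at most the largest size of an independent set in $G_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by an ample class maps $H^{2d-2}$ onto $H^{2d}$ by the hard Lefschetz theorem, and $d\ge2$.

(2) Repeated use of \cite[Lemma 3.1]{MS} gives a surjective graded ring homomorphism $H^*(X(h))\to H^*(X(h'))$.

(3) By \cite{BC,GP}, the multiplicity of $S^\lambda$ is the coefficient of the Schur function $s_{\lambda'}$ in the chromatic symmetric function of $G_h$, where $\lambda'$ is the conjugate partition. All these coefficients are non-negative. Hence $G_h$ has a proper coloring whose color classes have sizes $\lambda'_1,\lambda'_2,\dots$.
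\end{proof}

\section{Indecomposable classes}

\subsection{Stable partitions}
A \emph{stable partition} $\pi$ is a partition of $[n]$ into independent sets of $G_h$, called blocks. Let $W_\pi\subset\Sn$ be the subgroup preserving every block.

Let $B$ and $B'$ be distinct blocks. If $i<j<l$ and $\{i,l\}$ is an edge, then $\{i,j,l\}$ is a triangle, and $B\cup B'$ contains no triangle. So an edge inside $B\cup B'$ joins two consecutive elements of this set. Each component of the induced subgraph is therefore a path
\[
Z=(v_0<v_1<\dots<v_e)
\]
alternating between $B$ and $B'$. These paths also underlie the proof in \cite{SW} that the chromatic quasisymmetric function of $G_h$ is symmetric. When $e=e(Z)\ge1$, we call $Z$ a \emph{zigzag} of $\pi$. We set
\[
d(\pi)=\sum_Z\lfloor e(Z)/2\rfloor,
\]
where the sum runs over the zigzags of all unordered pairs of blocks.

An \emph{arc} of $\pi$ is a pair $(i,i')$, with $i<i'$, of consecutive elements of one block. Let $A$ be the set of arcs. The zigzag $Z$ above carries the sequence of arcs
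\[
a_i=(v_{i-1},v_{i+1})\qquad(1\le i\le e-1).
\]

\begin{definition}
If $e(Z)$ is odd, we say that the arcs $a_{2i-1}$ and $a_{2i}$ of $Z$ are \emph{linked}, for $1\le i\le(e(Z)-1)/2$. A \emph{cluster} is a class of the equivalence relation on $A$ generated by all linked pairs.
\end{definition}

For $T\subset A$, let $\pi_T$ be the refinement of $\pi$ whose set of arcs is $T$. We write $d(T)=d(\pi_T)$ and $W_T=W_{\pi_T}$. For an arc $a$, let $\cn(a)$ be the number of common neighbors of its endpoints.

\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item If $T\subset T'$, then $d(T)\le d(T')$.
\item $2d(T)\ge\sum_{a\in T}\cn(a)$.
\item If $A=T_1\sqcup\dots\sqcup T_m$ and $\sum_i d(T_i)\le d(A)$, then each cluster is contained in one $T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two successive edges $\{v_{i-1},v_i\}$ and $\{v_i,v_{i+1}\}$ of a zigzag of $\pi$ lie on the same zigzag of $\pi_T$ if and only if $a_i\in T$. Call a maximal string of successive arcs of a zigzag, all lying in $T$, a run of $T$. A run of length $s$ gives a zigzag of $\pi_T$ with $s+1$ edges. Hence
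\begin{equation}\label{eq:runs}
d(T)=\sum_{\text{runs of }T}\lceil s/2\rceil .
\end{equation}

Part (1) follows from $\lceil (s+s'+1)/2\rceil\ge\lceil s/2\rceil+\lceil s'/2\rceil$. The common neighbors of the endpoints of $a$ correspond bijectively to the zigzags carrying $a$. So the lengths of the runs of $T$ add up to $\sum_{a\in T}\cn(a)$, which gives (2).

In (3), the runs of $T_1,\dots,T_m$ on a zigzag $Z$ partition its $e(Z)-1$ arcs. Their total contribution to \eqref{eq:runs} is at least $\lceil(e(Z)-1)/2\rceil$, which is the contribution of $Z$ to $d(A)$. The hypothesis forces equality for every $Z$. When $e(Z)$ is odd, equality means that all these runs have even length. Then linked arcs lie in the same run.
\end{proof}

\subsection{Alternating sums over fixed points}
For $u\in\Sn$, let $I(u,\pi)\subset R$ be the ideal generated by the differences $t_{u(i)}-t_{u(j)}$ with $i$ and $j$ in the same block of $\pi$. The following lemma is the source of our degree bounds.

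\begin{lemma}\label{lem:vanish}
Let $\pi$ be a stable partition and let $f\in\mathcal H$ be homogeneous of degree less than $d(\pi)$. Then
\[
\sum_{\sigma\in W_\pi}\sgn(\sigma)f(u\sigma)\in I(u,\pi)\qquad\text{for every }u\in\Sn.
\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_r$ be the blocks. Define $\theta\colon R\to\Q[z_1,\dots,z_r]$ by $\theta(t_a)=z_c$ for $a\in u(B_c)$, so that $\ker\theta=I(u,\pi)$. For a map $\kappa\colon[n]\to[r]$, put
\[
\Sn(\kappa)=\{w\mid w(i)\in u(B_{\kappa(i)})\text{ for all }i\},\qquad
F(\kappa)=\sum_{w\in\Sn(\kappa)}\sgn(w)\,\theta(f(w)).
\]
Let $\kappa_0$ be the map equal to $c$ on $B_c$. Since $\Sn(\kappa_0)=uW_\pi$, we must prove that $F(\kappa_0)=0$.

Suppose that $\kappa(i)=\kappa(j)$ for an edge $\{i,j\}$. Then $w\mapsto w(i,j)$ preserves $\Sn(\kappa)$, reverses the sign, and preserves $\theta(f(w))$ by \eqref{eq:GKM}. Thus $F(\kappa)=0$ unless $\kappa$ is a proper coloring.

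Fix $c\ne c'$. On each zigzag $(v_0,\dots,v_e)$ of the pair $B_c,B_{c'}$, select the edges $\{v_{2j},v_{2j+1}\}$ with $2j+2\le e$. Let $m$ be the total number of selected edges; it is the contribution of this pair to $d(\pi)$. The selected edges are disjoint, so their transpositions generate a group $\Gamma$ of order $2^m$.

For $1\ne\tau\in\Gamma$, the coloring $\kappa_0\circ\tau$ is not proper. Indeed, take a zigzag moved by $\tau$, and let $\{v_{2j},v_{2j+1}\}$ be its last edge switched by $\tau$. Then $v_{2j+1}$ and $v_{2j+2}$ receive the same color. It follows that
\[
F(\kappa_0)=\sum_{\tau\in\Gamma}F(\kappa_0\circ\tau)
=\sum_{w\in\Sn(\kappa_0)}\sgn(w)\,\theta\Big(\sum_{\tau\in\Gamma}\sgn(\tau)f(w\tau)\Big).
\]
By \eqref{eq:GKM}, the inner sum is divisible by $t_{w(i)}-t_{w(j)}$ for every selected edge $\{i,j\}$. These $m$ linear forms are pairwise coprime in $R$, so it is divisible by their product. Hence $(z_c-z_{c'})^m$ divides $F(\kappa_0)$.

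Doing this for all pairs $\{c,c'\}$, we find that $F(\kappa_0)$ is divisible by a polynomial of degree $d(\pi)$. Since $\deg f<d(\pi)$, it is zero.
\end{proof}

We next describe partitions for which this bound is attained.

\begin{definition}
A stable partition is \emph{greedy} if, for every arc $(i,i')$ of a block $B$, every vertex $v$ with $h(i)<v<i'$ belongs to a block $B'$ with $\min B'<\min B$.
\end{definition}

\begin{lemma}\label{lem:exist}
If $\pi$ is greedy, then there are $w\in\Sn$ and a homogeneous $f\in\mathcal H$ of degree $d(\pi)$ such that
\[
\sum_{\sigma\in W_\pi}\sgn(\sigma)f(w\sigma)\notin I(w,\pi).
\]
\end{lemma}

\begin{proof}
Consider a zigzag of blocks $B,B'$ with $\min B<\min B'$. We claim that it starts in $B$. Otherwise $v_0\in B'$ and $v_1\in B$. Since $\min B<v_0$, there is an arc $(i,v_1)$ of $B$, and $i<v_0$. As $v_0$ is the first vertex of its component, we have $h(i)<v_0<v_1$. This contradicts greediness.

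Number the blocks $B_1,\dots,B_r$ in increasing order of their minima. Let $w$ be the permutation which is decreasing on each block and maps $B_1,\dots,B_r$ onto successive intervals of $[n]$. By the claim, the edges of a zigzag inverted by $w$ are the second, the fourth, and so on. Every edge of $G_h$ lies on exactly one zigzag, so the class $f=f_w$ of Lemma \ref{lem:flowup} has degree $d(\pi)$.

The permutation $w$ is the unique longest element of $wW_\pi$. Hence the alternating sum equals $f_w(w)$. The ideal $I(w,\pi)$ is prime and contains none of the linear factors of $f_w(w)$, because the blocks are independent.
\end{proof}

\subsection{Products}
The group $W=W_\pi$ is a Coxeter group whose simple reflections are the transpositions of the arcs. Its standard parabolic subgroups are the groups $W_T$. Fix a commutative $\Q$-algebra $\Lambda$, and for $T\subset A$ put
\[
V_T=\{\varphi\colon W\to\Lambda\mid \varphi(x\sigma)=\varphi(x)\text{ for all }x\in W,\ \sigma\in W_{A\setminus T}\}.
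\]
Under pointwise multiplication we have
\begin{equation}\label{eq:product}
V_T\cdot V_{T'}\subset V_{T\cup T'}.
\end{equation}
Define $(\Delta_T\varphi)(x)=\sum_{\sigma\in W_T}\sgn(\sigma)\varphi(x\sigma)$. If $T\not\subset T'$, then $\Delta_T$ annihilates $V_{T'}$, since the elements of $V_{T'}$ are invariant under a reflection in $W_T$. The next lemma is a converse. Its proof uses the descent basis of the Coxeter complex, in the manner of Garsia and Stanton \cite{GS}.

\begin{lemma}\label{lem:descent}
Let $\mathcal F$ be a family of subsets of $A$ which is closed under taking subsets. If $\Delta_T\varphi=0$ for all $T\notin\mathcal F$, then $\varphi\in\sum_{T\in\mathcal F}V_T$.
\end{lemma}

\begin{proof}
Let $D(x)\subset A$ be the right descent set of $x\in W$. Then $x$ is the unique shortest element of $xW_{A\setminus D(x)}$ and the unique longest element of $xW_{D(x)}$. The characteristic function of the first coset lies in $V_{D(x)}$.

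Proceed through the elements $x$ with $D(x)\in\mathcal F$ in order of increasing length, and subtract from $\varphi$ suitable multiples of these characteristic functions. We obtain a function $\psi$ vanishing at all such $x$. It still satisfies $\Delta_T\psi=0$ for $T\notin\mathcal F$.

If $\psi\ne0$, let $x$ be a shortest element with $\psi(x)\ne0$. Then $D(x)\notin\mathcal F$, but $(\Delta_{D(x)}\psi)(x)=\psi(x)\ne0$. This is a contradiction, so $\psi=0$.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{thm:criterion}
Let $T$ be a cluster of a greedy stable partition of $G_h$. Then there is $d\ge1$ with
\[
2d\ge 2d(T)\ge\sum_{a\in T}\cn(a)
\]
such that the restriction of $Q^d(h)$ to $W_T$ contains the sign representation. In particular, $Q^d(h)\ne0$.
\end{theorem}

\begin{proof}
Take $w$ and $f$ from Lemma \ref{lem:exist} and put $\Lambda=R/I(w,\pi)$. For $g\in\mathcal H$, let $\varphi_g\colon W\to\Lambda$ send $x$ to the class of $g(wx)$. The map $g\mapsto\varphi_g$ is a ring homomorphism which takes $R$ to constant functions, and $\Delta_A\varphi_f\ne0$.

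For each $d\ge1$, choose an $\Sn$-submodule $U^d$ of the degree $d$ part of $\mathcal H$ which maps isomorphically onto $Q^d(h)$. The spaces $U^d$ generate $\mathcal H$ as an $R$-algebra. Let $\mathcal F_d$ consist of those $T'\subset A$ such that $d(T')\le d$ and $U^d$ contains the sign representation of $W_{T'}$. By Lemma \ref{lem:runs}(1), this family is closed under taking subsets. We claim that
\begin{equation}\label{eq:claim}
\varphi_g\in\sum_{T'\in\mathcal F_d}V_{T'}\qquad\text{for }g\in U^d.
\end{equation}

Let $T'\notin\mathcal F_d$ and $x\in W$, and put $u=wx$. Note that $I(u,\pi_{T'})\subset I(w,\pi)$. If $d(T')>d$, then $(\Delta_{T'}\varphi_g)(x)=0$ by Lemma \ref{lem:vanish}. Otherwise $U^d$ does not contain the sign representation of the conjugate subgroup $uW_{T'}u^{-1}$, so
\[
\sum_{\rho\in uW_{T'}u^{-1}}\sgn(\rho)\,\rho\cdot g=0.
\]
Evaluate this identity at $u$. Each $\rho$ in the sum acts trivially on $\Lambda$, so we again get $(\Delta_{T'}\varphi_g)(x)=0$. Lemma \ref{lem:descent} now gives \eqref{eq:claim}.

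Write $f$ as an $R$-linear combination of products $g_1\cdots g_m$, with $g_i\in U^{d_i}$ and $\sum d_i\le d(A)$. For at least one such product, $\Delta_A(\varphi_{g_1}\cdots\varphi_{g_m})\ne0$. Expand it using \eqref{eq:claim}. Since $\Delta_A$ annihilates $V_{T'}$ for $T'\ne A$, it follows from \eqref{eq:product} that there are $T_i\in\mathcal F_{d_i}$ whose union is $A$. After passing to subsets, we may assume that they are disjoint. Then
\[
\sum_i d(T_i)\le\sum_i d_i\le d(A).
\]
By Lemma \ref{lem:runs}(3), the cluster $T$ lies in some $T_i$, and so $T\in\mathcal F_{d_i}$. We take $d=d_i$ and apply Lemma \ref{lem:runs}(2).
\end{proof}

\begin{example}
Let $h=(3,4,5,5,5)$, so that $N=7$. The partition $\{1,4\},\{2,5\},\{3\}$ is greedy. Its zigzags are $(1,2,4,5)$, $(1,3,4)$ and $(2,3,5)$, so $d(\pi)=3$. The first zigzag links the two arcs. Theorem \ref{thm:criterion} and Lemma \ref{lem:basic}(1) show that the top degree of a minimal generator is $6$.
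\end{example}

\section{Banded Hessenberg functions}

The natural stable partition for a banded function consists of the residue classes modulo $k+1$. Its clusters are short. Delaying one residue class by a period joins all the arcs into one cluster.

\begin{proof}[Proof of Theorem $\ref{thm:band}(1)$]
The upper bound is Lemma \ref{lem:basic}(1). Put $p=k+1$ and $M=\lfloor(n-2)/p\rfloor\ge2$. Take the blocks
\[
B_r=\{r+sp\mid 0\le s\le M-1\}\quad(r\in[p],\ r\ne2),\qquad
B_2=\{2+sp\mid 1\le s\le M\},
\]
and make each remaining vertex a singleton. Every arc has the form $(i,h(i)+1)$, so this stable partition is greedy.

Write $a(r,s)$ for the arc starting at $r+sp$. For $3\le r\le p$, the pairs $(B_1,B_r)$, $(B_r,B_2)$ and $(B_1,B_2)$ have the zigzags
\begin{gather*}
(1,\ r,\ 1+p,\ \dots,\ r+(M-1)p),\qquad
(r,\ 2+p,\ r+p,\ \dots,\ 2+Mp),\\
(1+p,\ 2+p,\ \dots,\ 2+(M-1)p).
\end{gather*}
Each has an odd number of edges. The first two link $a(1,s)$ to $a(r,s)$ and $a(r,s)$ to $a(2,s+1)$ for $0\le s\le M-2$. The third links $a(1,s)$ to $a(2,s)$ for $1\le s\le M-2$. Thus all $p(M-1)$ arcs form a single cluster.

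Every arc has $\cn(a)=k$. Theorem \ref{thm:criterion} gives $Q^d(h)\ne0$ for some $d$ with
\[
2d\ge kp(M-1)\ge k(n-2k-3).
\]
Since $N=kn-k(k+1)/2$, the right-hand side equals $N-k(3k+5)/2$.
\end{proof}

\section{Typical Hessenberg functions}

\subsection{Slowly varying functions}
Put $k(i)=h(i)-i$. When $k(i)$ is not constant, long blocks drift relative to one another, and the number of blocks that fit side by side changes. We therefore use blocks of a limited size $L$, and replace about a third of them at a time.

\begin{theorem}\label{thm:slow}
Fix $C\ge1$. Consider a sequence of connected Hessenberg functions $h$, of sizes $n\to\infty$, together with positive integers $K,g,L$ depending on $h$. Assume that
\begin{enumerate}
\item $k(i)\le CK$ for all $i$, and $k(i)\ge K$ whenever $h(i)<n$;
\item $|k(i)-k(j)|\le g$ whenever $|i-j|\le K$ and $h(i),h(j)<n$;
\item $L\to\infty$, $Lg=o(K)$ and $LK=o(n)$.
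\end{enumerate}
Then, for some $d$ with $2d=(1-o(1))N$, the module $Q^d(h)$ has an irreducible constituent of dimension at least $L^{(1-o(1))n}$.
\end{theorem}

\begin{proof}
We take $n$ large, and all implied constants depend only on $C$. Changing $L$ by at most two, we assume that $L\equiv2\pmod 3$. Choose an integer $r$ with $Lg=o(r)$ and $r=o(K)$.

Step 1. We construct a greedy partition. Put
\[
c_0=1,\qquad c_{t+1}=c_t+\lfloor k(c_t)/3\rfloor,\qquad I_t=\{c_t,\dots,c_{t+1}-1\},
\]
as long as $c_t\le n-4CK$. In this range, values of $k$ at distance $O(K)$ differ by $O(g)$. In particular, three successive intervals have total length $k(i)+O(g)$ for any $i$ within distance $O(K)$ of them.

Let $M$ be the largest integer such that $I_{(M+3)L}$ is defined. For $0\le b\le M$ and $0\le j<|I_{bL}|-4r$, define $v_b(s,j)$ for $0\le s\le L-1$ by
\begin{align*}
v_b(0,j)&=c_{bL}+2r+j,\\
v_b(s,j)&=1+\max\{h(v_b(s-1,j)),\ v_b(s,j-1)\}\qquad(s\ge1),
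\end{align*}
where the second entry of the maximum is omitted when $j=0$. We claim that
\begin{equation}\label{eq:location}
v_b(s,j)\text{ lies in $I_{bL+3s}$, at distance at least $r$ from both ends.}
\end{equation}
Indeed, the recursion gives
\[
v_b(s,j)=1+\max_{j'\le j}\{h(v_b(s-1,j'))+j-j'\},
\]
and $v_b(s-1,j')+j-j'\le v_b(s-1,j)$. If \eqref{eq:location} holds for $s-1$, then $v_b(s,j)-v_b(s-1,j)-1$ lies between the minimum and the maximum of $k$ on $I_{bL+3s-3}$. By induction,
\[
v_b(s,j)-c_{bL+3s}=2r+j+O(sg).
\]
We also have $|I_{bL+3s}|=|I_{bL}|+O(sg)$. Since $Lg=o(r)$, the claim follows.

The set $B_{b,j}=\{v_b(s,j)\mid 0\le s<L\}$ is independent. The indices $bL+3s$ are pairwise distinct because $3\nmid L$, and $v_b(s,j)$ is strictly increasing in $j$. So the sets $B_{b,j}$ are disjoint. Together with singletons for the remaining vertices, they form a stable partition $\pi$.

Every vertex strictly between $h(v_b(s-1,j))$ and $v_b(s,j)$ equals $v_b(s,j')$ for some $j'<j$. This follows by induction on $j$: if such a vertex exists, then $v_b(s,j)=v_b(s,j-1)+1$, and $h$ is non-decreasing. Since $\min B_{b,j'}<\min B_{b,j}$, the partition $\pi$ is greedy.

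Step 2. We find a large cluster. Consider two of the vertices $v_b(s,j)$, lying in $I_t$ and $I_{t'}$. By \eqref{eq:location} and $g=o(r)$, they are adjacent if $|t-t'|\le2$ and non-adjacent if $|t-t'|\ge4$.

Let $(b',\delta)$ be $(b+1,2)$ or $(b+2,1)$, so that $b'L\equiv bL+\delta\pmod3$. For any $j$ and $j'$, the blocks $B_{b,j}$ and $B_{b',j'}$ then have a zigzag whose vertices lie in the intervals with indices
\[
b'L-\delta,\quad b'L,\quad b'L-\delta+3,\quad b'L+3,\quad\dots,\quad (b+3)L-3,\quad (b+3)L-3+\delta.
\]
It has an odd number of edges. Let $E_t$ be the set of arcs starting in $I_t$. We have shown that every arc of $E_t$ is linked to every arc of $E_{t+\delta}$ whenever
\begin{equation}\label{eq:links}
t\equiv bL\pmod 3,\qquad b'L-\delta\le t\le(b+3)L-6.
\end{equation}

For $0\le b\le M-2$, let
\[
J_b=\{t\mid t\equiv bL \ (\mathrm{mod}\ 3),\ (b+2)L-4\le t\le(b+3)L-6\}.
\]
Let $t\in J_b$. Applying \eqref{eq:links} to the pairs $(b,b+1)$ and $(b+1,b+2)$ links $E_t$ to $E_{t+2}$ and $E_{t+2}$ to $E_{t+4}$. If also $t+3\in J_b$, then the pair $(b,b+2)$ links $E_{t+3}$ to $E_{t+4}$. Moreover, $\max J_b+2=\min J_{b+1}$. Hence all the sets
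\[
E_t,\ E_{t+2},\ E_{t+4}\qquad(t\in J_b,\ 0\le b\le M-2)
\]
lie in one cluster $T$. For $2\le b\le M-2$ we have
\[
(J_{b-2}+4)\cup(J_{b-1}+2)\cup J_b=\{bL,\ bL+3,\ \dots,\ (b+3)L-6\}.
\]
So $T$ contains all arcs of all blocks $B_{b,j}$ with $2\le b\le M-2$.

Step 3. We estimate the degree. Let $q$ be the number of blocks just mentioned. They meet all but $O(L)$ of the intervals $I_t$, and they miss only $O(r)$ vertices of each interval that they meet. Thus
\[
qL=n-O(LK)-O(rn/K)=(1-o(1))n.
\]
Since $L\to\infty$, all but $o(n)$ vertices are starting points of arcs in $T$.

An arc $a=(i,i')$ satisfies $i'-i=k(i)+O(g)$. By assumption (2), all but $O(g)$ of the vertices $i+1,\dots,h(i)$ are adjacent to $i'$. Hence $\cn(a)\ge k(i)-O(g)$. As $N$ is of order $nK$ by assumption (1), we obtain
\[
\sum_{a\in T}\cn(a)\ge N-o(nK)=(1-o(1))N.
\]
By Theorem \ref{thm:criterion} and Lemma \ref{lem:basic}(1), there are $d$ with $2d=(1-o(1))N$ and a constituent $S^\lambda$ of $Q^d(h)$ which contains the sign representation of $(\mathfrak S_L)^q\subset W_T$.

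Step 4. We estimate the dimension. By Young's rule, $\lambda'$ dominates $(L^q,1^{n-qL})$. So the diagram $\nu$ formed by the first $q$ columns of $\lambda$ has at least $qL\ge n/2$ boxes. It has at most $n/L$ columns.

Successive elements of an independent set of $G_h$ differ by more than $K$. By Lemma \ref{lem:basic}(3), $\nu$ has at most $n/K+1\le n/L$ rows. All its hook lengths are therefore at most $2n/L$. The branching rule, the hook length formula and the inequality $m!\ge(m/3)^m$ give
\[
\dim S^\lambda\ge\dim S^\nu\ge\frac{|\nu|!}{(2n/L)^{|\nu|}}\ge\Big(\frac{L}{12}\Big)^{qL}=L^{(1-o(1))n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:band}(2)$]
Apply Theorem \ref{thm:slow} with $C=1$, $K=k$, $g=1$ and $L=\lfloor\sqrt n/\log n\rfloor$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Encode $h$ by the walk $(Y_s)_{0\le s\le 2n}$, starting at $0$ with steps $\pm1$, whose $i$-th down step is preceded by exactly $h(i)$ up steps. Then
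\begin{equation}\label{eq:walk}
k(i)=Y_{2i+k(i)}.
\end{equation}
Connected Hessenberg functions correspond bijectively to the walks that end at $0$ and are positive in between. Choose $h$ uniformly at random among them.

By Kaigh's theorem \cite{Ka}, the linearly interpolated process $(Y_{2nx}/\sqrt{2n})_{0\le x\le1}$ converges in distribution to the standard Brownian excursion $\mathbf e$. Almost surely, $\mathbf e$ is continuous on $[0,1]$ and positive on $(0,1)$. By the Skorokhod representation theorem, we may realize all these walks on one probability space so that the convergence is almost surely uniform. Then \eqref{eq:walk} gives, almost surely,
\begin{equation}\label{eq:profile}
\max_i\Big|\frac{k(i)}{\sqrt{2n}}-\mathbf e\Big(\frac in\Big)\Big|\to0,
\qquad N\sim\sqrt2\,n^{3/2}\int_0^1\mathbf e .
\end{equation}

Put $g=\lceil n^{1/4}\log^2n\rceil$, and consider the property
\begin{equation}\label{eq:modulus}
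|Y_s-Y_{s'}|\le g\quad\text{whenever}\quad|s-s'|\le\sqrt n\log n .
\end{equation}
For an unconditioned walk it fails with probability $O(n^2\exp(-\tfrac12\log^3n))$, by Hoeffding's inequality. The conditioning event has probability of order $n^{-3/2}$, since its walks are counted by a Catalan number. So the conditional failure probabilities are summable. By the Borel--Cantelli lemma, \eqref{eq:modulus} almost surely holds for all large $n$.

Fix an outcome for which all these almost sure statements hold, and let $0<a<b<1$. Let $h'$ be the minor of $h$ on the integers in $[an,bn]$. By \eqref{eq:profile}, it satisfies assumption (1) of Theorem \ref{thm:slow} with $K$ of order $\sqrt n$, for a constant $C$ depending on $\mathbf e$, $a$ and $b$. Assumption (2) follows from \eqref{eq:walk} and \eqref{eq:modulus}. Assumption (3) holds with $L=\lfloor n^{1/4}/\log^3n\rfloor$. Also $N(h')\sim\sqrt2\,n^{3/2}\int_a^b\mathbf e$. Theorem \ref{thm:slow} and Lemma \ref{lem:basic}(2) therefore give degrees $d=d_n$ with
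\begin{equation}\label{eq:final}
\frac{2d}{N}\longrightarrow\frac{\int_a^b\mathbf e}{\int_0^1\mathbf e},
\qquad
\dim Q^d(h)\ge(n!)^{(b-a)/4-o(1)}.
\end{equation}

As $a$ and $b$ vary, the limit in \eqref{eq:final} takes every value in $(0,1)$. Applying \eqref{eq:final} to finitely many intervals whose limits are $\varepsilon/2$-dense in $[0,1]$ gives property (1) for all large $n$. Taking $a$ close to $0$ and $b$ close to $1$, and using Lemma \ref{lem:basic}(1), gives property (2) for all large $n$. Thus both properties hold eventually, almost surely, and so their probability tends to $1$. \qed

\end{document}
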